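\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rt}{\operatorname{rt}}
\newcommand{\amb}{\operatorname{amb}}
\newcommand{\Bad}{\mathrm{Bad}}

\begin{document}
\title{On the length of reset words of random automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the shortest reset word of a random automaton with $n$ states has length of order at least $\sqrt n$: for small $\delta$, a reset word of length at most $\delta\sqrt n$ exists with probability at most $\exp(-c\delta^{-1/3})+o(1)$. This is the conjectured order of magnitude, with no logarithmic loss. The best published lower bound was of order $n^{1/3}$. More generally, outside an event of the same probability, every nonempty word $w$ of length at most $\delta\sqrt n$ has rank $\Omega(n/|w|)$, which is optimal.

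\medskip\noindent\textbf{Keywords:} synchronizing automata, random mappings, reset threshold
\end{abstract}

\section{Synchronizing automata}

Consider a complete deterministic automaton $\A$ with a set $Q$ of $n$ states and an alphabet $\Sigma$. The \emph{rank} of a word $w$ is the size of its image $\{q.w\mid q\in Q\}$. Words of rank $1$ are \emph{reset words}, and $\A$ is \emph{synchronizing} if it has one. The least length of a reset word is the \emph{reset threshold} $\rt(\A)$, which is infinite if $\A$ is not synchronizing. The \v{C}ern\'y conjecture~\cite{Cerny} asserts that a finite threshold never exceeds $(n-1)^2$, while the best published bound is cubic~\cite{Shitov}.

Typical automata behave much better. Berlinkov~\cite{Berl} confirmed a conjecture of Cameron~\cite{Cam} by showing that a random binary automaton is synchronizing with probability $1-\Theta(1/n)$. Attention then moved to the length of the reset words. Nicaud~\cite{Nic} obtained a quasilinear bound, Chapuy and Perarnau~\cite{CP} obtained $O(\sqrt n\log n)$, and Martinsson~\cite{Mar} obtained $O(\varepsilon^{-1}\sqrt{n\log n})$ with probability $1-\varepsilon$. Experiments~\cite{KKS} point to the following statement, which appears in Szyku{\l}a's recent list of open problems~\cite{Szy}.

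\begin{conjecture}\label{conj}
The reset threshold of a random binary automaton has order $\sqrt n$, both typically and in expectation.
\end{conjecture}

Much less was known from below. Chapuy and Perarnau proved the bound $n^{1/3-\varepsilon}$. Martinsson sketched the bound $\Omega(n^{1/3})$ and asked for any improvement of its order. The exponent $1/3$ has a simple cause. A union bound over the words of length $L$ requires following about $L$ states, and their walks are mostly disjoint only while $L^3\le n$. For $L$ of order $\sqrt n$, these walks can cover a positive proportion of the automaton, and repetitions in the word make them share long stretches.

In this paper we prove the lower bound of Conjecture~\ref{conj}, in expectation and with probability arbitrarily close to $1$, for every fixed alphabet. Some of the tools come from elsewhere. We explore periodic words through pairs (state, time modulo the period), as in~\cite{CP}. We redraw transitions under an exponentially tilted measure, in the spirit of Stein's method for concentration~\cite{Chat}. We measure the complexity of words by a variant of collage systems~\cite{Kida} and parse them in the manner of Lempel and Ziv~\cite{LZ}.

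\section{The reset threshold of a random automaton}

Fix $k=|\Sigma|\ge2$. An \emph{edge} is a pair $(q,a)\in Q\times\Sigma$, and its \emph{head} is $q.a$. In the random automaton $\A$ all heads are independent and uniform in $Q$. Our main result is the following.

\begin{theorem}\label{main}
There are $c,\delta_0>0$, depending only on $k$, such that for each fixed $0<\delta\le\delta_0$ the following holds with probability at least $1-\exp(-c\delta^{-1/3})-o(1)$. Every word $w$ with $|w|\le\delta\sqrt n$ has rank at least $cn/(|w|+1)$.
\end{theorem}

The bound on the rank is tight up to the constant, because for $1\le L\le\sqrt n$ the word $a^L$ has expected rank $O(n/L)$~\cite{Mar}. Since $\A$ is synchronizing with high probability~\cite{Berl}, we obtain the announced bound.

\begin{corollary}
For $0<\delta\le\delta_0$ we have $\Pr(\rt(\A)\le\delta\sqrt n)\le\exp(-c\delta^{-1/3})+o(1)$. The expected reset threshold of a random synchronizing automaton is $\Omega(\sqrt n)$.
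\end{corollary}

Below, $C$ and $c$ denote positive constants which may change from line to line and do not depend on $\delta$ or $n$. We take $\delta$ small in terms of these constants, and then $n$ large. We omit roundings of large numbers. The words whose action we study have length at most $L_{\max}$, the least power of two that is at least $\delta\sqrt n$.

\section{The Lower Bound}

We proceed as follows. Subsection~\ref{s:facts} collects facts on words and walks. In Subsection~\ref{s:psi} we define a quantity $\Psi(w)$ which measures how much $w$ compresses $Q$ and equals $1$ for reset words. Our goal is the bound $\Psi(w)=O((|w|+1)/\sqrt n)$.

In Subsection~\ref{s:cut} we show that $\Psi$ is almost subadditive when a word is cut into pieces, provided that the edges used at the cuts are rarely used at other times. The exceptional probability must be small enough for a union bound, but only over words of the same complexity. This matters because repetitive words reuse edges heavily, and it works because there are few such words.

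Subsection~\ref{s:low} treats words of low complexity. For the remaining words, we find suitable positions for the cuts in Subsection~\ref{s:sites} and verify in Subsection~\ref{s:cover} that they work. Subsection~\ref{s:end} completes the proof by induction on length and complexity.

\subsection{Useful Facts on Words and Walks}\label{s:facts}

We write $w(s,t]=w_{s+1}\cdots w_t$. A \emph{program} is a sequence of words of length at most $n$, each of which is a letter, a concatenation of two earlier words, or a factor of a power of an earlier word. The \emph{complexity} $K(w)$ is the least length of a program whose last word has $w$ as a factor. It does not increase when we pass to a factor, and at most $n^{Cj}$ words have complexity at most $j$. For $|w|\ge2$ we have $K(w)\le2|w|$. We also have $K(w)\le C|w|/\log|w|$, as one sees by first building all words of length $\frac12\log_k|w|$.

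A \emph{$T$-marker} is a word of length $2T$ with no period at most $T$. Its occurrences are more than $T$ apart, so it occurs at most $L/T$ times in a word of length $L$. By the theorem of Fine and Wilf~\cite{FW}, two consecutive factors of length $2T$ which are not markers have the same least period. Hence a word of length at least $2T$ which contains no $T$-marker has a period at most $T$, and is determined by its length and its first $2T$ letters.

Consider a family of $m$ walks in $\A$ with $E$ vertices in total, counted with repetitions. In their union, let the \emph{excess} be $F=\sum_q(\operatorname{indeg}q-1)_+$. Call a vertex \emph{special} if it is the start or end of a walk, or has in-degree or out-degree at least $2$. Comparing the sums of in-degrees and out-degrees shows that there are at most $2F+3m$ special vertices. We use three further observations.
\begin{enumerate}
\item[(W1)] If no head of an edge of a path in the union is special, then every visit to one of these heads belongs to a passage through the whole path.
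\item[(W2)] At most $(S+1)(|U|+F)$ vertices can reach a set $U$ within $S$ steps in the union. Indeed, every layer of a backward search has at most $|U|+F$ vertices.
\item[(W3)] A given $T$-marker can be read inside the union from at most $CT(F+m)+J$ states, where $J$ is the number of its occurrences in the labels of the walks. This follows from (W1) and (W2).
\end{enumerate}

When walks are exposed one after another, a step is \emph{fresh} if its edge has not been used before, and \emph{old} otherwise. A \emph{hit} is a fresh step leading to a vertex already visited. The number of hits lies between $F$ and $F+m$. We use the standard exponential moment bound: if the conditional probabilities of successive events always sum to at most $M$, then
\begin{equation}\label{tail}
\Pr(\text{at least $2M+y$ of the events occur})\le e^{-y}.
\end{equation}
In particular, for prescribed starts and labels, $F\le2E^2/n+y$ with probability at least $1-e^{-y}$.

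A \emph{return} of a word $v$ is a triple $(y,s,s')$ with $s<s'$ such that the walk from $y$ labelled $v(s,s']$ ends at $y$ and uses its last edge only once. A sequence of returns is \emph{independent} if the last edge of each does not occur in the earlier ones. Call a subgraph of $\A$ \emph{regular} if, for a suitable constant $C$, it has the following properties.
\begin{enumerate}
\item[(R1)] Every family of walks whose labels are factors of words of total complexity at most $j$ satisfies $F\le C(E^2/n+(m+j)\log n)$.
\item[(R2)] For every word $v$, interval $I$ and number $m$, there are at most $(|v||I|)^mn^{CK(v)}$ independent sequences of $m$ returns of $v$ with all $s'\in I$.
\end{enumerate}
Subgraphs of regular graphs are regular.

\begin{lemma}\label{regular}
With probability $1-o(1)$, $\A$ is regular. For a fixed word $w$ and $H\ge1$, with probability at least $1-e^{-3H}$ every family of walks labelled by factors of $w$ satisfies
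\begin{equation}\label{excess}
F\le C(E^2/n+m\log n+H).
\end{equation}
\end{lemma}
\begin{proof}
We may assume $m,j\le kn$. There are at most $n^{C(m+j)}$ choices of starts and labels in (R1), and at most $n^{Cm}$ in~\eqref{excess}, so both follow from~\eqref{tail}. For (R2), given the earlier returns, a prescribed triple is a return with a fresh last step with probability at most $1/n$. The expected number of sequences is thus at most $(|v||I|)^m$. Apply Markov's inequality and sum over $v$, $I$ and $m$.
\end{proof}

\subsection{Measuring Compression}\label{s:psi}

Place a \emph{particle} of mass $1/n$ on every state and let all particles read $w$. The mass arriving at $q$ is $p_w(q)=|\{z:z.w=q\}|/n$. For a parameter $n^{-1/6}\le\sigma\le1/8$, put
\[
\theta=\frac{\sigma}{\sqrt n},\qquad G(y)=\sqrt n\,y+\frac{y^2}{\theta^2},\qquad \varphi(s)=1-(1-s)_+^2,\qquad h(y)=y\,\varphi(G(y)),
\]
and let $\Psi(w)=\Psi_\sigma(w)=\sum_qh(p_w(q))$. The function $\varphi$ is increasing, concave and subadditive, $\min(s,1)\le\varphi(s)\le2s$, and
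\begin{equation}\label{tangent}
\varphi(s)\le g^2+2(1-g)s\quad\text{for $0\le g\le1$, with equality for $g=\min(s,1)$.}
\end{equation}
Further, $h(y)=y$ for $y\ge\theta$, and $0\le h'\le2$. Thus $y-h(y)$ is $1$-Lipschitz with values in $[0,\theta]$, and moving a mass $y$ from one state to another changes $\Psi$ by at most $2\min(y,\theta)$.

The value $\Psi_\sigma(w)$ does not increase with $\sigma$ and does not decrease when letters are appended to $w$. For the empty word it is at most $4/\sqrt n$. Finally,
\begin{equation}\label{squares}
\sum_q\min(p_w(q),8\theta)^2\le\Psi(w)/\sqrt n .
\end{equation}

A \emph{packing} for $w$ is a family of disjoint sets of particles, called \emph{bundles}. Each bundle has mass at most $4\theta$ and a \emph{closing time}, at most $|w|$, by which all its members have met. A member is \emph{active} at the times before the closing time. We require that, at any time, the active mass in any one state is at most $4\theta$. The \emph{value} of the packing is the sum of $h$ over the masses of its bundles. The packing is \emph{regular} if the edges used by its members up to their closing times form a regular graph. Let $\Phi$ be the largest value of a regular packing.

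\begin{lemma}\label{packing}
There is a packing of value $\Psi(w)$. Hence $\Phi\ge\Psi(w)$ if $\A$ is regular.
\end{lemma}
\begin{proof}
Follow the particles in time. Whenever the unassigned mass in a state reaches $\theta$, it has arrived in groups of mass less than $\theta$. Divide all of it into bundles with masses in $[\theta,3\theta)$ and close them.

At the end, consider the unassigned particles in a final state. If some bundle ends in this state, add them to one such bundle and postpone its closing time to $|w|$. Otherwise let them form a bundle closing at time $|w|$. The active mass in a state is always less than $\theta+3\theta$. The value is $\Psi(w)$ since $h(y)=y$ for $y\ge\theta$.
\end{proof}

By a \emph{pair} we mean an ordered pair of members of one bundle, and we give it \emph{weight} $1/(\theta n^2)$. The pairs with a given first particle have total weight at most $4/n$. As in~\eqref{squares}, all pairs of a regular packing have total weight at most $\Phi/\sigma$.

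\subsection{Cutting a Word}\label{s:cut}

Fix a word $w$ and a random set of positions, called \emph{cuts}, chosen independently of $\A$. Deleting the letters at the cuts leaves an initial piece $v_0$ and a piece $v_t=w(t,t']$ after each cut $t$. Each cut comes with a set $O_t$ of at most $N$ positions, its \emph{phase}.

A \emph{flow} consists of particles started on all states at the beginning of an interval of $w$ and run to its end. We use the flow of $w$ with weight $1$, and the flow of each possible piece $v_t$ with weight equal to the probability of that piece. The flows present at any one time have total weight at most $2$.

The \emph{load} of an edge $e$ at the cut $t$ is the weighted sum, over the flows, of the mass of the particles that use $e$ at some time outside $O_t$. Given $\lambda>0$ and $0\le\eta\le1$, call $e$ \emph{light} if its load is at most $\eta/\lambda$, and \emph{heavy} otherwise.

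A pair is \emph{linked} at $t$ if its particles first meet at a time in $[t,t']$. A linked pair is \emph{bad} if one of the two edges it uses at time $t$ is heavy, or is used by one of its two particles during $(t,t']$. Let $\Bad$ be the total weight of bad pairs in a fixed optimal regular packing, averaged over the cuts.

Suppose we are given a number $\psi$ and a bound $b(I)$ for every prefix $I$ of the interval of every flow. Where no bound is specified, we take $b(I)=1$. Let $X_J$ be the maximum of $(\Psi(I)-b(I))_+$ over the prefixes of the flow $J$, let $\omega_J$ be its weight, and put
\[
X=(\psi-\Phi)_++\sum_J\omega_JX_J+X'.
\]
Here $X'=0$, except in one application in which all phases are empty. There we add extra flows of weight $1$, which count towards the load. The term $X'\ge0$ will be such that redirecting a set of edges changes it by at most the mass of the extra particles using them.

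Let $\B$ be the event that $\A$ is regular, $\Psi(w)\ge\psi$, all the bounds $\Psi(I)\le b(I)$ hold, and $X'=0$. Then $X=0$ on $\B$. To prove $\Pr(\B)<e^{-H}$ for a given $H\ge1$, we assume the contrary and study the measure $\Pr_*$ with density proportional to $e^{-\lambda X}$. Under this assumption $\Pr_*(X>y)\le e^{H-\lambda y}$, and
\begin{equation}\label{tilt}
{\Pr}_*\le e^H\Pr,\qquad \E_*X\le2H/\lambda,\qquad \E_*X^2\le5(H/\lambda)^2 .
\end{equation}

\begin{theorem}\label{cut}
Assume that $\Pr(\B)\ge e^{-H}$, $\lambda N\theta\le1$ and $H/\lambda\le\alpha\le\sigma^2$. Assume also that whenever $s$ is a possible cut or belongs to its phase, we have $s/\sqrt n\le\alpha$ and $b(I)\le\alpha$ for all $I$ ending before $s$. Then
\[
\psi-\frac{2H}{\lambda}\le\E_*\Phi\le\E\,b(v_0)+\Bigl(1+C\eta+\frac{C\alpha}{\sigma^2}\Bigr)\E\sum_tb(v_t)+C\Bigl(\frac H\lambda+\Delta+\E_*\Bad\Bigr),
\]
where $C$ is absolute, $\E$ averages over the cuts, and $\Delta=\theta\,\E\sum_t|v_t|$. If there is a single cut $t$, uniform among at most $H$ positions, and always $O_t\subseteq[1,t]$, then the term $\Delta$ can be omitted.
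\end{theorem}
\begin{proof}
The first inequality follows from~\eqref{tilt}. For the second, we bound the contribution of each piece by redrawing at most three edges.

\emph{1. Decomposition.} For a member $z$ of a bundle, let $Y_s(z)$ be the mass of the members of this bundle that are with $z$ at time $s$. Then $\Phi=\frac1n\sum_z\varphi(G(Y_{|w|}(z)))$, and subadditivity gives
\[
\Phi\le\Psi(v_0)+\sum_t\frac1n\sum_z\varphi(\Gamma_t(z)),\qquad\Gamma_t(z)=G(Y_{t'}(z))-G(Y_{t-1}(z)).
\]
Fix a cut $t$ and its piece $v$. Write $p=p_v$, $u=w(0,t-1]$, $e_q=(q,w_t)$ and $m(q)=\min(p_u(q),4\theta)$. Thus $m(q)$ bounds the active mass in $q$ at time $t-1$.

Consider tuples $(z_1,\dots,z_d)$ of pairwise linked particles, where $d\in\{2,3\}$. Let $q_1,\dots,q_d$ be their distinct states at time $t-1$, and $f$ their common state at time $t'$. Expanding $G$ shows that $\Gamma_t(z_1)$ is at most the sum, over the tuples beginning with $z_1$, of $n^{1-d}$ times the coefficient
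\[
\sqrt n+\frac{2m(q_1)+m(q_2)}{\theta^2}\quad(d=2),\qquad\qquad\frac1{\theta^2}\quad(d=3).
\]
These coefficients are at most $C\theta^{1-d}$, and bundles have mass at most $4\theta$. So deleting the tuples that contain a bad pair costs at most $C$ times the weight of the bad pairs.

For a set $R$ of edges, let $p^R(f)$ be the part of $p(f)$ that comes from walks avoiding $R$. Put $g^R=\min(1,G(p^R))$ and $g=g^{\emptyset}$. If $z_1$ begins a remaining tuple, apply~\eqref{tangent} with the parameter $g_1=g^{\{e_{q_1}\}}(f)$. We are left with a term $g_1^2$ for $z_1$, and with the remaining tuples multiplied by $2(1-g_1)$.

\emph{2. Redrawing.} Let $\A'$ arise from $\A$ by redrawing the heads of a set $R$ of at most three edges $e_q$ which are light in $\A$. In each flow, group the particles that use $R$ according to the time and the edge of their first use. The groups are the same in both automata, and each moves as a whole after that time.

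A group of mass $y$ changes each value of $\Psi$ by at most $2\min(y,\theta)$. It changes $\Phi$ by at most $2\min(y,4\theta)$, since deleting from a regular packing all members that use $R$ up to their closing times leaves a regular packing of the other automaton. The groups formed outside $O_t$ are bounded by the loads. It follows that
\begin{equation}\label{swap}
e^{-\lambda X(\A)}\le e^{-\lambda X(\A')}\prod_{e_q\in R}\chi(q),\qquad\chi(q)=1+C\eta+C\lambda\nu(q).
\end{equation}
Here $\nu(q)\le2N\theta$ is the weighted sum, over the flows and over $s\in O_t$, of the mass in $q$ at time $s-1$ truncated at $\theta$, computed in $\A'$.

Under the uniform measure, $\A'$ is uniform and the old heads $y_i$ are uniform and independent of $\A'$. So, at the price of the factors $\chi$, we may give $\A'$ the law $\Pr_*$ and average over independent uniform $y_i$. From now on $m,p,g,\Psi,X$ refer to $\A'$.

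Since the tuples contain no bad pairs, the walks from the $y_i$ labelled $v$ avoid $R$ and end at $f$ in both automata. By considering the last use of $R$ before time $t$, we see that the old value of $m(q)$ is at most
\begin{equation}\label{extra}
m(q)+4\theta\cdot\mathbf1\bigl[q\in\textstyle\bigcup_iS(y_i)\bigr],\qquad S(y)=\{y.w(s,t-1]:1\le s<t\}.
\end{equation}
We call the second summand the \emph{extra mass}. For any $y_i$, its sum over $q$ is at most $12t\theta$.

By~\eqref{squares}, $\sum_qm(q)^2\le(\alpha+X)/\sqrt n$. By~\eqref{squares} and the inequality $2ab\le a^2+b^2$, also $\sum_qm(q)\nu(q)\le CN(\alpha+X)/\sqrt n$. Since $\lambda N/\sqrt n\le1/\sigma$, we obtain
\[
\sum_qm(q)\chi(q)\le M:=\min\bigl(C,\ 1+C\eta+C(\alpha+X)/\sigma\bigr).
\]

Let $D(q)=\sum_f\bigl(p(f)-p^{\{e_q\}}(f)\bigr)$ be the mass of the walks labelled $v$ that use $e_q$. Let $\Delta_t$ be the sum of $m(q)D(q)$ over the $q$ that can occur in $R$. Clearly $\Delta_t\le4\theta|v|$. In the case of the last sentence of the theorem, the mass of the walks labelled $v$ that use $R$ is the same in both automata and is at most $3H\eta/\lambda$. So in that case $\Delta_t\le3H/\lambda$.

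\emph{3. The terms $g_1^2$.} Redraw $e_{q_1}$. Since $g_1\le g(f)$, these terms contribute at most the $\E_*$-expectation of
\begin{equation}\label{one}
(M+Ct\theta)\sum_fp(f)g(f)^2 .
\end{equation}

\emph{4. The tuples.} We may assume $g_1<1$, so that $p^{\{e_{q_1}\}}(f)<\theta$. Redraw $e_{q_1},\dots,e_{q_d}$ one after another. Say that the tuple \emph{jumps at $l$} if $l$ is the first index such that $p(f)>2^l\theta$ after the $l$-th redrawing.

A jump at $l$ does not depend on the particles after $z_l$. Sum over these particles inside the bundle, which leaves a coefficient at most $C\theta^{1-l}$, and redraw only the first $l$ edges. Then $p(f)>\theta$, and $y_1,\dots,y_l$ lie in a set of mass $p^{\{e_{q_l}\}}(f)\le\min(4\theta,p(f)/2)$. The sums over $q_1,\dots,q_{l-1}$ are bounded by a constant. The ordinary mass $m(q_l)$ therefore contributes at most $C\Delta_t$. For the extra mass with $q_l\in S(y_i)$, fix $y_i$ and $q_l$ and average over the other heads first. This gives at most $Ct\theta\sum_{p(f)>\theta}p(f)\le Ct\theta\Psi(v)$.

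If there is no jump, redraw all $d$ edges. Now $p(f)\le8\theta$. By~\eqref{squares}, the terms containing an extra mass contribute at most $Ct\sum_{p(f)\le8\theta}p(f)^2\le C\alpha\Psi(v)$. In the other terms use
\[
1-g_1\le1-g^R(f)\le1-g(f)+\frac C\theta\sum_i\bigl(p(f)-p^{\{e_{q_i}\}}(f)\bigr).
\]
The last sum contributes at most $C\Delta_t$. The coefficients $(2m(q_1)+m(q_2))/\theta^2$ contribute at most $C(\alpha+X)\Psi(v)/\sigma^2$. What remains is at most
\begin{equation}\label{two}
M^3\sum_f2(1-g(f))\,p(f)\,G(p(f)).
\end{equation}

\emph{5. Summation.} By the equality case of~\eqref{tangent}, the sums over $f$ in~\eqref{one} and~\eqref{two} add up to exactly $\Psi(v)$. Apart from the bad pairs, the cut thus contributes at most
\[
\E_*\bigl[(1+C\eta+C(\alpha+X)/\sigma^2)\Psi(v)+C\Delta_t\bigr].
\]
Sum over the cuts and average. Use $\Psi(v_0)\le b(v_0)+X$ and $\E\sum_t\Psi(v_t)\le\E\sum_tb(v_t)+X$. The claim follows from~\eqref{tilt} and $H/\lambda\le\alpha\le\sigma^2$.
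\end{proof}

\subsection{Words of Low Complexity}\label{s:low}

Fix a small absolute constant $\gamma>0$, and write $n^*$ for any quantity bounded by $n^{O(\gamma)}$. We take $\gamma$ so small that all such quantities below are at most $n^{1/100}$. In this subsection
\[
\ell_0=n^{1/2-4\gamma},\qquad\sigma_0=n^{-4\gamma/3},\qquad T=n^{13\gamma},\qquad H=Cn^\gamma\log n,
\]
where $C$ is so large that there are $o(e^H)$ words of complexity at most $n^\gamma$.

Call a walk \emph{simple} if it repeats no state. A state $y$ is \emph{ambiguous} for $v$ if its walk labelled $v$ is not simple, or if a simple walk from $y$ labelled by a proper suffix of $v$ ends at $y.v$. Let $\amb(v)$ be the proportion of ambiguous states.

\begin{lemma}\label{short}
With probability $1-o(1)$, every word $w$ with $K(w)\le n^\gamma$ and $|w|\le\ell_0$ satisfies $\Psi_{\sigma_0}(w)\le C_1(|w|+1)/\sqrt n$, for a constant $C_1$. Moreover, each fixed word $v$ satisfies $\amb(v)\le CH(|v|+1)^2/n$ with probability at least $1-e^{-3H}$.
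\end{lemma}
\begin{proof}
Let $w$ be a shortest counterexample to the first claim, and let $x=|w|/\sqrt n\le\sigma_0^3$. Cut at every position and let every phase consist of all positions. Then all loads vanish, all pieces are empty, and there are no bad pairs. Take $\eta=0$, $\lambda=1/(x\sigma_0)$ and $\alpha=C_1x$. Use the bound $4/\sqrt n$ for empty words, and the claimed bounds for the other proper prefixes and for $\psi$. Since $H/\lambda\le x$, Theorem~\ref{cut} gives $C_1x\le Cx+CC_1x\sigma_0$, which is false for large $C_1$ and $n$. So $\Pr(\B)<e^{-H}$, and we can sum over $w$.

For the second claim, we bound the probability that $3H$ independent uniform states are all ambiguous. For each state in turn, expose its walk labelled $v$. The probability that it meets itself or an earlier walk is at most $CH(|v|+1)^2/n$. If it does not, sum over the $|v|$ choices of a suffix and expose the corresponding walk. To witness ambiguity, this walk must be simple and join the first one at equal distances from their ends. The joining edge belongs neither to the first walk nor to an earlier one, so it is fresh. This has probability at most $|v|/n$. Hence $\E\amb(v)^{3H}\le(CH(|v|+1)^2/n)^{3H}$, and Markov's inequality applies.
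\end{proof}

The next lemma is the only source of the term $\exp(-c\delta^{-1/3})$ in Theorem~\ref{main}.

\begin{lemma}\label{periodic}
If $C_1$ is large enough, the following holds with probability at least $1-\exp(-c\delta^{-1/3})-o(1)$. Let $v$ have a period at most $T$ and length greater than $\ell_0$. Let $L$ be the least power of two with $L\ge|v|$, and put $x=L/\sqrt n$ and $\sigma=x^{1/3}$. Then $\amb(v)\le x$ and $\Psi_\sigma(v)\le C_1|v|/\sqrt n$.
\end{lemma}
\begin{proof}
Fix $L$ and a primitive word $u$ of length $r\le T$. Let $w$ be the prefix of $u^\infty$ of length $L$. A \emph{node} is a state together with a position of $u$. Walks reading $u^\infty$ which visit the same node continue identically. Distinct positions of $u$ are followed by distinct words of length $r$.

Call $y$ \emph{suspect} if its walk labelled $w$ is not simple, or shares a node with a \emph{sibling}, that is, a walk of length $L$ from $y$ which starts at another position of $u$. A state which is ambiguous for a prefix of $w$ is suspect. We show that, when $\A$ is regular, the proportion of suspect states is at most $x$ and $\Psi(w)\le C_1x/2$, outside an event of probability $3e^{-cr/\sigma}$. Summing over $u$ and $L$ then proves the lemma.

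We shall expose $n^*$ walks, stopping if (R1) fails, so there are $n^*$ special vertices. We count a uniformly chosen start as a fresh step. An \emph{incident} of the current walk is a visit to a state it has already visited, or to a node of an earlier walk.

By (W1), a sequence of $r+1$ old steps avoiding special vertices produces an incident. So before its first incident a walk makes at most $S=n^*$ consecutive old steps. If the first incident occurs at an old step, then the last fresh step led to within $S$ steps of a vertex that was already special. Indeed, either the incident is at such a vertex, or the walk has gone around an old cycle, which contains one. By (W2), this has probability at most $n^*L/n$.

\emph{Suspect states.} Test $m=\lceil r/\sigma\rceil$ independent uniform states. For each, we sum over $r$ options. In the first option we expose its walk and require an incident. In each other option we first expose a specified sibling, and require the first incident of the walk to be with that sibling.

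A walk has at most $L/r+1$ nodes at each position of $u$. So incidents at fresh steps have probability at most $Cx^2/\sigma$ in the first option, and at most $Cx^2/r$ in each other one.

Incidents at old steps were bounded above, unless the walk has made only old steps since leaving the start of its sibling. In that case one of the first $S+1$ vertices of the sibling is visited by an earlier walk or revisited by the sibling. This too has probability at most $n^*L/n$. The total is at most $Cx^{5/3}\le x/e$, and Markov's inequality gives the failure probability $e^{-m}$.

\emph{Compression.} Suppose $\Psi(w)>C_1x/2$. Take a packing of this value and delete the suspect particles, losing at most $2x$. Since $h(y)\le2\sqrt ny^2+2y^3/\theta^2$, the set $\mathcal S$ of $d$-tuples of particles from a common bundle has density at least $C'L/n$ for $d=2$, or at least $C'x\theta^2\ge C'(L/n)^2$ for $d=3$. Here $C'$ grows with $C_1$.

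Stop all walks at their closing times. Say that two tuples \emph{clash} if a node visited by one while active is visited by the other. Following the two walks forward, we see that one tuple then visits, while active, one of the last two nodes of a walk of the other. A random tuple does this for a given node with probability at most $C(L/r)\theta^dn^d/|\mathcal S|\le C\sigma/r$. Discard the tuples that clash with more than twice the average number of others, and choose greedily. We obtain at least $(|\mathcal S|/4)^m$ sequences of $m=cr/\sigma$ tuples without clashes.

We now bound the expected number of such sequences. For each tuple, specify the time $t_i$ at which its $i$-th walk first meets one of its earlier walks, for $2\le i\le d$. Expose the first walk up to time $\max t_i$, and then the $i$-th up to time $t_i$. No walk has an incident before its last step. Indeed, if two walks of a tuple visited one node at different times, one of them would visit their common final state twice and would be suspect.

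A meeting at the prescribed time has probability at most $2/n$ if its step is fresh, and at most $n^*/n$ otherwise, by (W2). In the latter case the target vertex must already have been visited twice. So either a fresh step led to it after it was first reached, or the walk being met made a hit within $S$ steps before time $t_i$. This additional event has probability at most $n^*L/n$. For the first meeting that is not fresh, it concerns a step other than the last fresh steps of the meeting walks, unless $t_2=t_3$.

Summing over the times, the probability for one tuple is at most
\[
(CL/n)^{d-1}+(n^*L/n)^d+\mathbf1[d=3]\,n^*L/n^2\le(CL/n)^{d-1}.
\]
For large $C'$, Markov's inequality gives the failure probability $e^{-m}$ for each $d$.
\end{proof}

\begin{theorem}\label{low}
There is a constant $C_0$ such that, with probability at least $1-\exp(-c\delta^{-1/3})-o(1)$, every word $w$ with $K(w)\le n^\gamma$ satisfies
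\[
\Psi_\sigma(w)\le C_0(|w|+1)/\sqrt n .
\]
Here $L$ is the least power of two with $L\ge|w|$, $x=L/\sqrt n$ and $\sigma=\max(x^{1/3},\sigma_0)$.
\end{theorem}
\begin{proof}
Assume the first conclusion of Lemma~\ref{short} and that of Lemma~\ref{periodic}, and let $w$ be a shortest counterexample. Then $|w|>\ell_0$. In each block of $\ell_0$ positions, cut at the first and the last position at which a $T$-marker ends, if there are any. There are at most $n^{5\gamma}$ cuts, and every piece longer than $\ell_0$ has a period at most $T$.

Take $\eta=1$, $\lambda=H/x\le n^{6\gamma}$, $\alpha=C_0x$ and empty phases. Use the bounds with constant $C_1$ for the pieces and their prefixes. Use those with constant $C_0$ for the other proper prefixes of $w$ and for $\psi$.

Let $X'$ be the sum of $(\amb(v_t)-2|v_t|/\sqrt n)_+$ over the pieces $v_t$ longer than $\ell_0$. If such a piece has least period $r$, each of its suffixes is a prefix of one of its $r$ longest suffixes. We take these as the extra flows. It remains to show that $\E_*\Bad\le Cx$. Theorem~\ref{cut} then gives $\psi\le(C+CC_0\sigma)C_1x$, which is false for large $C_0$ and small $\delta$. So $\Pr(\B)<e^{-H}$, and we can sum over $w$.

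\emph{Heavy edges.} A random choice shows that $n^{7\gamma}$ walks from each flow suffice to cover all edges of load at least $1/(2\lambda)$. By~\eqref{excess} and~\eqref{tilt}, these walks have excess $n^*$, except with $\Pr_*$-probability $e^{-2H}$. The extra flows contain no marker. By (W3), the marker ending at a given cut can be read inside their union from at most $2n^{7\gamma}L/T+n^*$ states. Summed over the cuts, these states carry active mass at most $x$.

Consider any other active particle that uses a heavy edge at the cut. While reading the marker, it uses a light edge $e$ followed by an edge whose load is larger by at least $1/(4T\lambda)$. So the walks avoiding $e$ visit its head with total mass at least $1/(4T\lambda)$, and they still do so after $e$ is redrawn. In any automaton, at most $n^*L$ states are visited with such a mass. Since the phases are empty, \eqref{swap} and~\eqref{extra} apply at every time. They bound the $\E_*$-mass of these particles by $n^*L/n\le x$ in total.

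\emph{Repeated edges.} Suppose a linked pair uses one of its cut edges again during $(t,t']$. Then the head of one of its two cut edges is ambiguous for $v_t$.

Let $e_q$ be light with an ambiguous head $y$, and redraw it. A simple walk from $y$ did not use $e_q$. So afterwards either $y$ is still ambiguous, or $q$ lies on its walk labelled $v_t$. By~\eqref{swap} and~\eqref{extra}, the expected active mass on such edges is at most $C\,\E_*\amb(v_t)+C\theta(|v_t|+1)$.

The long pieces contribute at most $C(x+\E_*X)\le Cx$. By Lemma~\ref{short} and~\eqref{tilt}, the others contribute at most $C(H\ell_0L/n+x)\le Cx$.
\end{proof}

\subsection{Searching for Cuts}\label{s:sites}

In this subsection and the next, $|w|\le L$, $K(w)\le j$ and $n^\gamma\le j\le CL/\log n$. Put $\rho=L/(j\log n)$, so that $\rho\ge c$, and put $\kappa_0=10^{-4}$. Let $I_0$ be an interval of $w$ which leaves out at most $\ell\le L$ positions.

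A \emph{site} for a position $t'$ is an interval, of length $P$ say, which ends at least $j^{\kappa_0}P$ positions before $t'$ and has the following structure. For some $\kappa\in\{4\kappa_0,24\kappa_0\}$ it contains $Z=j^{1-\kappa}$ disjoint intervals, called \emph{cells}. They are grouped into \emph{stretches} of $D=j^{5\kappa}$ consecutive cells, each spanning at most $R=DP/Z$ positions.

Every cell begins with a \emph{window}, and all windows have the same length. The last position $t$ of a window is a \emph{candidate}. Its phase $O_t$ is the set of ends of all occurrences of that window in $w$. We require three properties.
\begin{enumerate}
\item[(S1)] For every candidate, $O_t\cap(t,t']=\emptyset$ and $|O_t|\le N:=C\ell/(j\log n)$. In particular, the windows are distinct words.
\item[(S2)] The nonempty suffixes of each window have at most $\Lambda:=CL\rho^{5/6}$ occurrences in $w$ in total.
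\item[(S3)] Either all stretches span at most $j^{1/5}$ positions, or every cell has length at least $j^{1/5}$ and contains a $j^{1/10}$-marker.
\end{enumerate}

To find sites, we \emph{parse} an interval $J\subseteq[1,t']$ from right to left. Each \emph{phrase} is made as short as possible, subject to not occurring in $I_0$ and having no later occurrence in $w(0,t']$. The phrases are distinct.

A phrase without its first letter is a factor of $I_0$, or of a power of a word which follows the phrase in $w(0,t']$. So each phrase, and the incomplete remainder, can be added to a program with $O(1)$ instructions.

\begin{lemma}\label{site}
If the parse of $J$ has at least $cj$ phrases and $J$ is disjoint from $I_0$, then $J$ contains a site for $t'$.
\end{lemma}
\begin{proof}
Divide the phrases into consecutive triples $f_1f_2f_3$. At least $cj$ triples have length at most $C\ell/j$, and at most $\sqrt j$ phrases are shorter than $c\log n$. There are only $O(1)$ scales of ratio $j^{\kappa_0}$. So for some $r\le C\ell/j\le C\rho\log n$ there are $cj$ triples with lengths in $[rj^{-\kappa_0},r]$, all of whose phrases have length at least $c\log n$. Discard the $O(j^{\kappa_0})$ triples within distance $2r$ of an end of $J$.

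\emph{Rare factors.} Each triple gives at least $c\log n$ factors of length $r$ that end inside $f_2$. They contain $f_1$, so they are all distinct and do not occur in $I_0$. Together they have at most $\ell$ occurrences in $w$. Hence, for half of the triples, one of these factors has at most $N$ occurrences. Any window of length $2r$ which ends after $f_2$, and at most $2r$ positions after the start of this factor, satisfies (S1). We allow windows of length $3r$, so that any end after $f_2$ and within $2r$ of the start of the triple will do. We now choose the end $t$ to satisfy (S2).

\emph{Case $\rho\ge\log^{3/2}n$.} Put $T=\lceil\sqrt r\rceil$. The word formed by $f_3$ and the next $2T$ letters has no period at most $T$, since $f_3$ does not recur. Let $t$ be the end of a $T$-marker in it. The count in (S2) is at most $2TL+3rL/T\le CL\rho^{5/6}$.

\emph{Case $\rho<\log^{3/2}n$.} Put $T=\lceil A\sqrt\rho\rceil\ge2$, where $A$ is a large constant. Let $\pi(u)$ be the number of occurrences of $u$ in $w$ divided by $L$. Let $\Pi(f)$ be the sum of $\pi(u)$ over the suffixes $u$ of $f$ of length at least $2T$. Call $f$ \emph{marked} if it ends with a $T$-marker.

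Suppose $f_3$ has a marked prefix $f$ with $\pi(f)\le1/r$ and $\Pi(f)\le T$. Let $t$ be its end. Then the count in (S2) is at most $(3T+3)L$, as required. We claim that at most $\sqrt j$ words of length at most $r$ have no such prefix.

Take such a word, and let $u_0,\dots,u_d$ be its marked prefixes with $\pi\le1/r$. At most $r$ words of each length have $\pi>1/r$. A word of length at least $2T$ has at most $k$ continuations of a given length which create no new marked prefix. So there are at most $k^{2T}r^C$ possibilities for $u_0$, for $d$, and, given $u_d$, for the part after $u_d$. The same bound covers the words for which $u_0$ does not exist.

Write $u_i=u_{i-1}v$. Let $\Pi_0(v)$ be the sum of $\pi(uv)$ over the suffixes $u$ of $u_{i-1}$ of length at least $2T$. Given $u_{i-1}$, the possible words $v$ form a prefix code, so $\sum_v\Pi_0(v)\le\Pi(u_{i-1})$.

The difference $\Pi(u_i)-\Pi_0(v)$ comes from the suffixes of lengths $2T+a$ with $0\le a<|v|$. Each of them contributes at most $1/T$. The difference is also at most $1$. Indeed, an occurrence of such a suffix ending at $s$ is determined by $s-a$, because $s$ is the first end of a marker at or after $s-a$. Since $\Pi(u_i)>T$, it follows that $\Pi_0(v)\ge\Pi(u_i)e^{-2|v|/T^2}$.

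So the product of the $d$ ratios $\Pi_0(v)/\Pi(u_{i-1})$ is at least $e^{-2r/T^2}/r$. For fixed $u_0$ and $d$, these products sum to at most $1$. The number of words is therefore at most $k^{2T}r^Ce^{2r/T^2}\le\sqrt j$ for large $A$. This proves the claim, and we discard the corresponding triples.

\emph{Selection.} We have $cj$ windows, each meeting $O(j^{\kappa_0})$ others. Keep a disjoint family of size $cj^{1-\kappa_0}$. Classify its members by their distance from $t'$ up to a factor $1+j^{-\kappa_0}$. This gives $j^{1-3\kappa_0}$ windows in an interval of some length $P$, at distance at least $j^{\kappa_0}P$ from $t'$.

Divide these windows into groups of $j^{20\kappa_0}$. If half of the groups span at most $j^{1/5}$ positions, use those groups as stretches, with the windows as cells and $\kappa=4\kappa_0$. Otherwise use the spans of the long groups as cells, keep only their first windows, and take $\kappa=24\kappa_0$. Such a cell contains a $j^{1/10}$-marker, because its window does not recur. In both cases at least $2Z/D$ stretches are available, and we keep the $Z/D$ shortest.
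\end{proof}

\subsection{Most Cuts are Good}\label{s:cover}

\begin{lemma}\label{cover}
Fix a site for $t'$ and flows of total weight at most $2$ at each time. Let $x=L/\sqrt n$ and $H=Cj\log n$, and suppose $\lambda x/\eta=j^{1+o(1)}$. With probability at least $1-3e^{-3H}$, every regular packing has the following property. If $t$ is a uniform candidate, with piece $w(t,t']$, then the expected weight of the bad pairs at $t$ is at most
\[
C\theta P+C\Bigl(\frac{\lambda\Lambda}{\eta n}+j^{-\kappa/2}\Bigr)\xi .
\]
Here $\xi$ is the weight of the pairs that first meet between the beginning of the site and $t'$.
\end{lemma}
\begin{proof}
Assume~\eqref{excess}. We may also assume $\xi\ge16\theta P$. A \emph{sample} consists of a uniform pair among those counted by $\xi$, together with an independent uniform stretch. Its walk is that of the first particle during the stretch, stopped when the pair meets.

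A cell of the stretch is \emph{relevant} if it ends before the pair meets. Apart from one cell, these are exactly the cells at whose candidates the pair is linked. The bound on the active mass gives, for any fixed cell, any state $q$ and any time $s$ up to the end of the cell,
\begin{equation}\label{atom}
\Pr(\text{the cell is relevant and the first particle is in $q$ at time $s$})\le1/P.
\end{equation}
In a sequence of sampled walks, call a cell \emph{new} if each state reached during it is visited for the first time. Call it \emph{spoiled} if it is relevant but not new. Below, \emph{negligible} means at most $j^{-\kappa+o(1)}$. The sampled walks lie in a regular graph.

\emph{1. One stretch.} Let $j'=j^{1/5}$ in the first case of (S3), and $j'=j$ in the second. Thus every stretch has complexity at most $2j'$. A \emph{unit} consists of $m=j'j^{2\kappa}$ samples with independent pairs and a common stretch. We show that a negligible proportion of its cells is spoiled, in expectation.

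Since $mR^2/n\le mD^2/Z^2\le1$, property (R1) gives $F\le Cm\log n$. Every maximal sequence of old steps follows a hit or a start. So at most $Cm\log n$ of the $mD$ cells are spoiled and contain a fresh step.

Consider a cell all of whose steps are old. Let $I$ be its last position in the first case of (S3). In the second case, let $I$ be the interval of its marker, and put $T=j^{1/10}$.

Suppose first that all edges used during $I$ belong to earlier walks. In the first case, those walks contain at most $2mj^{1/5}$ states. In the second, (W3) leaves at most $CTm\log n+mR/T$ states for the beginning of $I$, while $P\ge Zj^{1/5}$. In both cases~\eqref{atom} shows that the probability is negligible.

Otherwise the walk contains a return $(y,s,s')$ with $s'\in I$, whose last edge is in no earlier walk. If this happens in a given cell for $m_1=j'j^\kappa$ walks, their returns form an independent sequence. The length of the stretch times $|I|$ is at most $Pj^{-1/2}$. By (R2) and~\eqref{atom}, this has probability at most $\binom m{m_1}j^{-m_1/2}n^{Cj'}\le1/j$. As $m_1/m=j^{-\kappa}$, the claim follows.

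\emph{2. Many stretches.} Take a power of two of independent units, with $W$ cells in total, where $j^{2-3\kappa}\le W<2j^{2-3\kappa}$. Let $s_i$ be the expected proportion of spoiled cells in the $i$-th unit. This is nondecreasing in $i$.

Suppose the first $2i$ units have $W'$ cells. Their walks have $E\le CW'P/Z$ vertices. By (R1), they have at most $C(W'^2/Z^2+W'\log n/D)\le CW'j^{-\kappa}$ special vertices. New cells are vertex-disjoint, so this also bounds the number of new cells that contain a special vertex.

If any other new cell is visited by a walk of another unit, then by (W1) that walk follows the cell through its whole window. The $Z$ windows are distinct, so a uniform window has on average at most $E/Z$ occurrences in the other walks. By~\eqref{atom} and independence, this affects a relevant cell with probability at most $E/(ZP)\le Cj^{-\kappa}$.

Moving one of the first $i$ units to the last place now shows that $s_{2i}\le s_i+Cj^{-\kappa}$. Together with Step 1, this shows that all $s_i$ are negligible.

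We need one more consequence. Continue all the sampled walks to the ends of their stretches. Add $m_2=j^{1-4\kappa}$ independent pairs, with both walks running from the beginning of the site to $t'$. By~\eqref{excess}, there are still at most $CWj^{-\kappa}$ special vertices. By (S1), each added walk contains on average at most $P/Z$ occurrences of a uniform window, and no walk reads a window again after its cell.

The preceding argument thus gives the following. Except with negligible probability, each vertex of a relevant cell is visited only once by its own walk within the stretch, and is not visited by the $m_2$ added pairs.

\emph{3. Repeated edges.} Take $m_2$ samples and expose both walks of each pair, from the beginning of the site to $t'$. Count the hits which lead to a vertex of the same pair. Their conditional probabilities sum to at most $Cm_2$. By~\eqref{tail}, with probability at least $1-e^{-3H}$ there are at most $C(m_2\log n+H)$ of them, for all choices of the starts.

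Suppose the edge of the first particle at a candidate $t$ is used again by the pair at a time in $(t,t']$. This time is not in $O_t$. Tracing the two visits backward, we find a vertex of the window which the pair enters by two different edges. If no other pair visits this vertex, it receives one of the hits just counted.

By Step 2, we may assume that this is so, and that different cells give different vertices. Hence a cell is relevant and has such a repetition with probability at most $C(\log n+H/m_2)/D$ plus a negligible term. This is negligible.

\emph{4. Heavy edges.} Let $\zeta$ be the probability that a cell is relevant and the first particle uses a heavy edge at its candidate. We may assume $\Lambda/n\le\eta/(2\lambda)$.

Put $m_3=j^{1-4\kappa}/x$. From each flow $J$, take a Poisson number of walks with mean $m_3\omega_J$ and uniform starts. Call them \emph{probes}. Except with probability $(L+1)e^{-cm_3}$, at most $3m_3$ probes are present at each time.

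Fix such probes, and fix the starts and time intervals of $W/D$ walks inside stretches. Expose the probes first. With probability at least $1-e^{-5H}$, their excess is at most $C((m_3x)^2+H)$.

Call a fresh step of one of the other walks \emph{aligned} if it is made at a time $t-i$ in the window of a candidate $t$, with $i\ge1$, and leads to the state of a probe at a time $s-i$ such that $w(s-i,s]=w(t-i,t]$. By (S2), the conditional probabilities of aligned steps sum to at most $3m_3W\Lambda/n$. By~\eqref{tail}, with probability at least $1-e^{-5H}$ their number is at most
\[
C\bigl(m_3W\Lambda/n+W\log n/D+H\bigr)
\]
for all choices of the $W/D$ walks. By Markov's inequality, with probability at least $1-e^{-3H}$ the automaton is such that both bounds hold for random probes with probability at least $1-n^{-2}$.

Apply this to the units of Step 2. Consider a new relevant cell whose edge at $t$ is heavy, and a walk of a flow which uses this edge at a time $s\notin O_t$. Trace the two walks backward. Either the walk of the flow starts on the cell, or the two enter a vertex by different edges at times $t-i$ and $s-i$ as above.

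By (S2), the first possibility accounts for a load of at most $\Lambda/n$. So some probe realizes the second with probability at least $m_3\eta/(4\lambda)$. The step at time $t-i$ is then aligned, unless its edge belongs to a probe. In that case the edge enters a vertex of in-degree at least $2$ in the union of the probes. The number of such edges is at most twice their excess, and each lies in at most one new cell. Therefore
\[
\bigl(\zeta-j^{-\kappa+o(1)}\bigr)\frac{m_3\eta}{4\lambda}\le\frac{Cm_3\Lambda}n+\frac{C\log n}D+\frac{C(j^{2-8\kappa}+H)}W\le\frac{Cm_3\Lambda}n+j^{-5\kappa+o(1)}.
\]
Since $m_3\eta/\lambda=j^{-4\kappa+o(1)}$, we get $\zeta\le C\lambda\Lambda/(\eta n)+j^{-\kappa+o(1)}$. The two particles of a pair play symmetric roles, so Steps 3 and 4 prove the lemma.
\end{proof}

\subsection{Completing the Induction}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume that $\A$ is regular and satisfies the conclusion of Theorem~\ref{low}. For powers of two $L\le L_{\max}$, put
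\[
x_L=\frac L{\sqrt n},\qquad\sigma_L=\max(x_L^{1/3},\log^{-4}n),\qquad c_1=C_0,\qquad c_L=c_{L/2}+C_3\sqrt{\sigma_L},
\]
where the constant $C_3$ is chosen below. Since $\sum_L\sqrt{\sigma_L}\le C\delta^{1/6}+o(1)$, we have $c_L\le C_0+1$. We prove by induction on $L$ that, outside further events of total probability $o(1)$,
\begin{equation}\label{goal}
\Psi_{\sigma_L}(w)\le c_L(|w|+1)/\sqrt n\qquad\text{for all $w$ with $|w|\le L$.}
\end{equation}
The case $L=1$ follows from Theorem~\ref{low}. Fix $L\ge2$, drop the subscripts of $x_L$ and $\sigma_L$, and put $b_0(v)=c_{L/2}(|v|+1)/\sqrt n$. By induction, $\Psi(v)\le b_0(v)$ whenever $|v|\le L/2$.

\paragraph{Step 1: the error budget.} A \emph{pointed word} is a word of length at most $L$ with a distinguished position, which has at most $L/2$ letters on each side. Its \emph{pointed factors} are those that contain this position.

Let $j_i=n^\gamma(5/4)^i$. For $i\ge1$ and a pointed word $w$ with $K(w)\le j_i$, choose a longest pointed factor $I_0$ of complexity at most $j_i/2$. Put
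\[
\ell_i(w)=|w|-|I_0|,\qquad\rho_i=\frac L{j_i\log n},\qquad\varepsilon_i(w)=\frac{\ell_i(w)}L+\rho_i^{-1/18}+\frac1{\log n}.
\]
Only levels with $j_i\le CL/\log n$ are needed. For a constant $C_2$, define $\beta_0=0$ and
\[
\beta_i(w)=\max_v\beta_{i-1}(v)+2C_2\,\varepsilon_i(w)\,x\sqrt\sigma,
\]
where $v$ ranges over the pointed factors of $w$ with $K(v)\le j_{i-1}$.

Along any chain of nested words $w^{(i)}$ arising in this recursion, we have $\ell_i(w^{(i)})\le|w^{(i)}|-|w^{(i-4)}|$ for $i\ge4$, because $j_{i-4}\le j_i/2$. So the numbers $\ell_i/L$ have bounded sum, and hence so do the $\varepsilon_i$. Thus $\beta_i\le CC_2x\sqrt\sigma\le x$.

For a suitable $C_3$, inequality~\eqref{goal} therefore follows once we show that
\begin{equation}\label{level}
\Psi(w)\le b_0(w)+\beta_i(w)\qquad\text{for all pointed $w$ with $K(w)\le j_i$.}
\end{equation}
We use induction on $i$, the case $i=0$ being Theorem~\ref{low}.

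\paragraph{Step 2: the parameters.} Fix $i\ge1$ and $w$. Drop the subscripts, and write $\beta$ for the maximum in the definition of $\beta_i(w)$. Put
\[
e_0=\varepsilon x\sqrt\sigma,\qquad H=Cj\log n,\qquad\lambda=H/e_0,\qquad\eta=\varepsilon\sqrt\sigma .
\]
The constant in $H$ is chosen so that events of probability $e^{-H}$, one for each $L$, level, pointed word and prefix, have total probability $o(1)$.

With $N$ and $\Lambda$ as in (S1) and (S2), we have $\lambda N\theta\le C\sqrt\sigma\le1$ and $\lambda x/\eta=j^{1+o(1)}$. Moreover,
\begin{equation}\label{small}
\frac1\sigma\Bigl(\frac{\lambda\Lambda}{\eta n}+j^{-\kappa/2}\Bigr)\le\frac{Cx\rho^{-1/6}}{\varepsilon^2\sigma^2}+\frac{j^{-\kappa/2}}\sigma\le C\varepsilon\sqrt\sigma .
\end{equation}
Write $I_0=(a_0,a_1]$, and let $a_2\le|w|$ be maximal with $K(w(a_0,a_2])\le0.6j$. We treat the prefixes $w'$ of $w$ that contain $I_0$, in order of length. We claim that
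\[
\Psi(w')\le b_0(w')+\beta+
\begin{cases}C_2e_0&\text{if }|w'|\le a_2,\\2C_2e_0&\text{if }|w'|>a_2.\end{cases}
\]
For $w'=w$ this gives~\eqref{level}. Let $\psi$ be the claimed bound, and take for $b(I)$ the bounds already established. It suffices to derive a contradiction from $\Pr(\B)\ge e^{-H}$. By~\eqref{tilt}, the exceptional events of Lemma~\ref{cover} then contribute at most $CLe^{-2H}\le e_0$ to $\E_*\Bad$.

\paragraph{Step 3: one cut on the left.} Let $|w'|\le a_2$. If $K(w')\le0.8j$, the induction hypothesis applies. Otherwise let $a$ be minimal with $K(w(a,|w'|])\le0.8j$.

The parse of $(a,a_0]$ with $t'=|w'|$ has at least $cj$ phrases, since adding them and one more letter raises the complexity from at most $0.6j$ to more than $0.8j$. By Lemma~\ref{site}, this interval contains a site. Cut $w'$ at a uniform candidate $t$.

The piece $v_0$ has length at most $\min(\ell,L/2)$, and $v_t$ is a pointed factor of complexity at most $j_{i-1}$. So $b(v_0)+b(v_t)\le b_0(w')+\beta$. We have $O_t\subseteq[1,t]$ and $t\le\ell$. Hence we may take $\alpha=C\varepsilon x$ and omit $\Delta$. By Lemma~\ref{cover} and~\eqref{small},
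\begin{equation}\label{bad}
\E_*\Bad\le Ce_0+C\varepsilon\sqrt\sigma\,\E_*\Phi .
\end{equation}
Insert this in Theorem~\ref{cut} and move the last term to the left. Since $b_0(w')+\beta\le Cx$, we get $\psi\le b_0(w')+\beta+Ce_0$. This is a contradiction for large $C_2$.

\paragraph{Step 4: repeated cuts on the right.} Let $|w'|>a_2$, and start with $t'=|w'|$. As long as $t'>a_2$, the parse of $(a_1,t']$ has at least $cj$ phrases, since $K(I_0)\le j/2$ and $K(w(a_0,t'])>0.6j$. Choose a site for $t'$ in this interval, cut at a uniform candidate $t$, and continue with $t'=t-1$.

The pieces $v_t$ have length at most $L/2$, and $\sum_t(|v_t|+1)\le\ell$. The piece $v_0$ is covered by Step 3. Thus
\[
b(v_0)+\sum_tb(v_t)\le b_0(w')+\beta+C_2e_0,\qquad\sum_tb(v_t)\le C\varepsilon x,\qquad\Delta\le e_0 .
\]
All proper prefixes of $w'$ have $\Psi\le Cx$, so we may take $\alpha=Cx$.

Apply Lemma~\ref{cover} to each possible $t'$. Each site is no longer than the piece cut off at it, so the lengths of the sites used sum to at most $\ell$.

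A pair which meets at time $s$ is counted in $\xi$ for only $O(1)$ of these sites. Indeed, whenever it is counted, either the cut falls at or before $s$, or $t'-s$ decreases by a factor of at least $j^{\kappa_0}$. So the values of $\xi$ sum to at most $C\Phi/\sigma$, and~\eqref{bad} holds again.

Theorem~\ref{cut} gives $\psi\le b_0(w')+\beta+C_2e_0+Ce_0$, a contradiction for large $C_2$. The constants $C$ in Steps 3 and 4 do not depend on $C_2$ or $C_3$, since for small $\delta$ we have $c_L\le C_0+1$ and $\beta_i\le x$. This proves~\eqref{level}, and hence~\eqref{goal}.

\paragraph{Step 5: the rank.} Let $|w|\le\delta\sqrt n$. By~\eqref{goal},
\[
\Psi(w)\le(C_0+1)(|w|+1)/\sqrt n\le1/2 .
\]
So the states with $p_w(q)<\theta$ carry mass at least $1/2$. By~\eqref{squares} and the Cauchy--Schwarz inequality, at least $\sqrt n/(4\Psi(w))$ of them have positive mass. The rank of $w$ is therefore at least $n/(4(C_0+1)(|w|+1))$.
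\end{proof}

\section{Conclusions}

Theorem~\ref{main} shows that, up to length $\delta\sqrt n$, no choice of letters reduces the rank of a typical random automaton by more than a constant factor beyond what repeating a single letter achieves. In particular, the reset threshold has at least the order predicted by Conjecture~\ref{conj}. We have not addressed the upper bound of that conjecture. The bound of~\cite{Mar} is within a factor $\sqrt{\log n}$ of ours.

We made no attempt to optimize the term $\exp(-c\delta^{-1/3})$. In our proof it comes entirely from words with a short period, and it would be interesting to find the true lower tail of $\rt(\A)/\sqrt n$. A more ambitious question is whether this ratio converges in distribution.

\end{document}
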